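# Transversal Canonical Bases on Surfaces: A Direct Construction

Claude

*Autonomous unpublished manuscript*

*Abstract. A $C^1$ flow on a closed oriented surface with only nondegenerate saddles, no saddle connections and no periodic trajectories has a canonical basis of cycles transversal to it. The known proof of this theorem of Novikov and Levitt rests on Levitt's decomposition of the surface into pants. We give a short self-contained proof. It uses one operation, moving a transversal curve past a saddle, and one connectedness argument.*

**Introduction.** A straight line flow of irrational slope on the 2-torus is transversal to a parallel and to a meridian. These two circles cross once and generate the homology. After cutting along them, the whole flow can be seen in a square.

**Question: Does a flow on a surface of higher genus have such a system of curves?**

Novikov [N1, N2] raised this question for the Hamiltonian foliations $\operatorname{Re}\omega=0$ of generic holomorphic 1-forms, and built his topological model of these foliations on a positive answer. He treated $g=2,3$ by studying plane diagrams. The proof for all genera is due to Levitt and is recorded in [N1, Appendix] and [N2, Theorem 2]. It starts from a theorem of [L]: the surface is cut by $3g-3$ disjoint closed transversals into a necklace of pants, with one saddle in each. That theorem carries most of the difficulty.

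We prove the existence of the basis in the same generality, without assuming any decomposition. The main observation is this: **if the flow enters a connected region through several circles and is not trapped there, some saddle receives separatrices from two of them.** It is used twice, first to find one circle meeting all trajectories, and then to split off the handles one at a time.

**Definitions.** Let $M$ be a closed connected oriented surface of genus $g\ge1$, and $X$ a $C^1$ vector field on it with flow $\varphi_t$. Trajectories are always nonconstant.

a. The field belongs to the **class $G$** if all its zeros are nondegenerate saddles, no trajectory is periodic, and no trajectory tends to saddles (equal or distinct) in both directions of time.

b. A **transversal** is an embedded $C^1$ curve nowhere tangent to $X$. It is **positive** if its tangent vector followed by $X$ is a positive frame. The flow preserves positivity.

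c. A **transversal pair** consists of two closed transversals with exactly one common point, at which they cross transversally. A **Transversal Canonical Basis** is a family of $g$ mutually disjoint transversal pairs $(a_j,b_j)$. The intersection matrix of these $2g$ curves is unimodular, so they do form a basis of $H_1(M,\mathbb Z)$.

We use only textbook facts (see [PM] for the dynamics):

- flow boxes exist around nonclosed trajectory segments;
- limit sets are nonempty, compact, connected and invariant;
- near a nondegenerate saddle the flow is topologically conjugate to a linear one;
- the number of saddles is $2g-2$, by the Poincaré–Hopf formula.

**Remark 1.** Several ingredients are borrowed. Closing up a trajectory and smoothing it is classical, and the term "almost transversal" is taken from [N2]. Passing a saddle is the passage through a critical level in Morse theory [M]. The sum in Lemma 4 adapts Calabi's way of adding closed 1-forms dual to transversal loops [C], and sections as levels of circle-valued functions go back to Schwartzman [S]. Global sections of oriented surface foliations are studied by Danthony [D], and no novelty is claimed for their existence. The curves of our basis are essentially those drawn by Levitt in his pants. The simplification lies in obtaining them directly from Lemma 3.

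## Section 1. Example: The Linear Saddle.

Take $X=(-u,v)$ in the $(u,v)$-plane. Its trajectories lie on the levels of $H=uv$, and the positive transversals are the curves along which $H$ has positive derivative. For $0<\delta<\eta$ consider the disc
$$D=\{|u|\le1,\ |v|\le\eta,\ |uv|\le\delta\}.$$
The flow enters $D$ through two short sides, centered at $x=(1,0)$ and $y=(-1,0)$. In positive order, their ends are $x_\pm=(1,\pm\delta)$ and $y_\pm=(-1,\mp\delta)$.

Start at $x_-$ and follow the trajectory $H=-\delta$ to the line $v=-\eta$. Move along this line until $H=\delta$, and then go backward along the trajectory $H=\delta$. This path ends at $y_+$, and $H$ never decreases on it. The centrally symmetric path leads from $y_-$ to $x_+$.

So a transversal arriving just before one incoming separatrix can be continued from just after the other. Our construction repeats this move.

## Section 2. General Statements: Channels and Bridges.

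**Theorem.** *Every vector field of the class $G$ has a Transversal Canonical Basis.*

We prepare the proof with three lemmas. A simple closed curve is **almost transversal** if it consists of finitely many positive transversal arcs joined by trajectory segments. The segments may be run in either direction.

**Lemma 1.** *An almost transversal curve $c$ becomes a closed transversal after an arbitrarily small deformation. The new curve meets every trajectory containing a segment of $c$. If a closed transversal $a$ meets $c$ in just one point, interior to a trajectory segment, the new curve forms a transversal pair with $a$.*

Proof. Enclose a trajectory segment in a thin flow box with oriented coordinates $(s,t)$, where $X=\partial_t$ and the segment lies on $s=0$. Both adjacent arcs are positive, so one arrives from $s<0$ and the other leaves into $s>0$. Join their points with $s=-\delta$ and $s=\delta$ by a straight segment, and round the two corners. The new piece is a graph over the $s$-axis, so it is transversal, and it crosses $s=0$. As $\delta\to0$ the straight segment tends to the old one in the $C^1$ sense, which gives the last assertion. ∎

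A **channel** is a compact oriented surface $W$, possibly disconnected, with a $C^1$ field that is transversal to the boundary and has only nondegenerate saddles as zeros. Its boundary splits into the **entrance** and the **exit**. We require each trajectory to run from the entrance to the exit, from the entrance to a saddle, or from a saddle to the exit. There are only finitely many separatrices, so each component of $W$ contains a trajectory running from the entrance to the exit.

A saddle $p$ and its two incoming separatrices form an arc $L_p$. The ends of this arc lie on the entrance. We call them the **feet** of $p$.

**Lemma 2.** *Let $x,y$ be the feet of a saddle $p$. The arc $L_p$ has arbitrarily thin disc neighborhoods $D$ bounded by short positive arcs $[x_-,x_+]\ni x$ and $[y_-,y_+]\ni y$ of the entrance and by two disjoint **bridges**, one from $x_-$ to $y_+$ and one from $y_-$ to $x_+$. Each bridge runs forward along a trajectory, then along a positive transversal close to $p$, then backward along a trajectory. In backward time every point of $D$ reaches one of the two short arcs or tends to $p$.*

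Proof. Draw short transversals $\tau,\tau'$ near $p$, centered on the two outgoing separatrices. Topologically, the flow near $p$ is that of Section 1. Hence it carries the four one-sided neighborhoods of $x,y$ in the entrance to the four one-sided neighborhoods of the centers of $\tau,\tau'$. Each of $\tau,\tau'$ receives one side from $x$ and the other from $y$.

The flow preserves positivity, so the side before a foot goes to the side before a center, and likewise for the sides after. Thus one of $\tau,\tau'$ joins the points before $x$ to the points after $y$, and the other joins the points before $y$ to the points after $x$. This gives the bridges. The disc $D$ is the closure of the union of the trajectory segments going from the short arcs to $\tau\cup\tau'$. It shrinks to $L_p$ as $\tau,\tau'$ approach $p$ and the short arcs shrink. ∎

**Passing a saddle.** Replace the two short arcs of the entrance by the two bridges. Push the resulting curves forward by the flow for a short time, and smooth them by Lemma 1. We obtain a union $E$ of disjoint closed transversals in the interior of $W$. It cuts off a thin neighborhood of the entrance and of $L_p$.

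The remaining surface $W'$ has the entrance $E$, the old exit, and all the old saddles except $p$. Its trajectories are final parts of trajectories of $W$, so $W'$ is a channel. Each trajectory starting on the old entrance, except the two in $L_p$, ends in $W'$ and so crosses $E$ exactly once.

The connections $x_-\to x_+$, $y_-\to y_+$ have been replaced by $x_-\to y_+$, $y_-\to x_+$. Therefore:

**Passing a saddle with both feet on one circle splits that circle in two. Passing a saddle with feet on two circles merges them into one.**

**Lemma 3.** *If a connected channel has more than one entrance circle, some saddle has its feet on different circles.*

Proof. Suppose not, and give the entrance circles different colors. Give each trajectory starting on the entrance the color of its initial point. Give each saddle and its outgoing separatrices the common color of its feet. Every point is now colored.

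Near a trajectory starting on the entrance the color is constant, by continuity of the flow. It is also constant on the disc $D$ of Lemma 2. Hence it is constant near each saddle and, by flowing forward, near each point of an outgoing separatrix. So the color is locally constant and takes more than one value. This contradicts connectedness. ∎

## Section 3. Construction of the Basis.

Let $X$ belong to the class $G$. A **section** is a finite union of disjoint closed transversals which meets every trajectory.

A half-trajectory that does not tend to a saddle has a nonsingular limit point, since its limit set is connected and the saddles are isolated. By the definition of $G$, every trajectory has such a half.

**Step 1: Finding a section.**

**Lemma 4.** *A section exists.*

Proof. Any trajectory $\ell$ crosses a short transversal through one of its nonsingular limit points infinitely often. Take two successive crossings. They are distinct because $\ell$ is not periodic. The segment of $\ell$ and the transversal arc between them form an almost transversal curve. By Lemma 1, $\ell$ meets a closed transversal.

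Remove from $M$ disjoint open neighborhoods of the saddles, too small to contain a whole trajectory. What remains is a compact set of nonsingular points that meets every trajectory. The points whose trajectories meet a given closed transversal form an open set. By compactness, finitely many closed transversals $c_1,\dots,c_N$ together meet every trajectory. They may intersect each other.

Choose thin flow collars $\{\varphi_t(z):z\in c_i,\ 0\le t\le\varepsilon\}$. Let $\chi$ be a smooth function equal to $0$ for $t\le0$ and to $1$ for $t\ge\varepsilon$, with $\chi'>0$ in between. Define $C^1$ maps $f_i:M\to\mathbb R/\mathbb Z$ by $f_i(\varphi_t(z))=\chi(t)$ on the $i$-th collar and $f_i=0$ elsewhere. Put
$$f=f_1+\dots+f_N,\qquad \Sigma=f^{-1}(1/2).$$
We have $Xf_i\ge0$ everywhere, and $Xf_i>0$ where $f_i\ne0$. Hence $Xf>0$ on $\Sigma$, so $\Sigma$ is a finite union of disjoint closed transversals. Every trajectory crosses some collar, and during this crossing $f$ makes at least one full turn. So every trajectory meets $\Sigma$. ∎

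Let $\Sigma$ be any section. If a half-trajectory does not tend to a saddle, its limit set contains a whole trajectory, and hence a point of $\Sigma$. Such a half-trajectory therefore crosses $\Sigma$ infinitely often. It follows that **every trajectory crosses $\Sigma$ infinitely often, and $M$ cut along $\Sigma$ is a channel.**

**Step 2: Reducing the section to one circle.**

**Lemma 5.** *A section $\Sigma$ with the least possible number of circles is a single circle.*

Proof. Let $W$ be $M$ cut along $\Sigma$. Suppose that a saddle has its feet on different circles, and pass it. The new entrance $E$ has fewer circles than $\Sigma$. It is still a section, since each crossing of $\Sigma$, except at the two feet, is followed by a crossing of $E$. This contradicts minimality. By Lemma 3, each component of $W$ has just one entrance circle. Reversing time, we see that it also has just one exit circle.

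Take a circle $C\subset\Sigma$, and let $C'$ be the exit of the component with entrance $C$. If $C'\ne C$, no trajectory has two successive crossings of $\Sigma$ on $C$, so $\Sigma\setminus C$ is a smaller section. Hence $C'=C$, and this component glues up to a closed surface in $M$. Since $M$ is connected, $\Sigma=C$. ∎

**Step 3: Splitting off the handles.**

**Lemma 6.** *Let $W$ be a channel with one entrance circle, one exit circle and $n$ saddles. Let $\gamma$ be a trajectory from the entrance to the exit. Then $n$ is even, and the interior of $W$ contains $n/2$ disjoint transversal pairs missing $\gamma$.*

Proof. We use induction on $n$. There is nothing to prove for $n=0$.

If $n>0$, pass any saddle $p$. The resulting channel $W'$ has two entrance circles, and $\gamma$ crosses exactly one of them. Denote the other by $a$.

The channel $W'$ is connected, because each of its components contains the only exit circle. By Lemma 3 it has a saddle $q$ with one foot on each entrance circle. Pass $q$. We get a channel $W''$, disjoint from $a$, with one entrance circle, one exit circle and $n-2$ saddles. The trajectory $\gamma$ runs through it from the entrance to the exit. By induction, $W''$ contains $(n-2)/2$ disjoint pairs missing $\gamma$.

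It remains to find a partner for $a$ outside $W''\cup\gamma$. Consider the arc $L_q$ in the original channel $W$. It misses $W''\cup\gamma$. By the choice of $q$, exactly one of its two separatrices crosses $a$, and it does so once.

Name the feet $x,y$ of $q$ in $W$ so that the positive arc $[x,y]$ of the entrance misses $\gamma$. Take the bridge from $y_-$ to $x_+$ very close to $L_q$. Then it also misses $W''\cup\gamma$, and it meets $a$ in just one point, interior to one of its two trajectory segments. The arc $[x_+,y_-]$ of the entrance misses $a$, $W''$ and $\gamma$, and closes the bridge to an almost transversal curve.

Push this curve slightly forward by the flow and apply Lemma 1. We obtain a closed transversal $b$ such that $(a,b)$ is a transversal pair in the interior of $W$, disjoint from $W''\cup\gamma$. ∎

**Proof of the Theorem.** Cut $M$ along the circle $C$ of Lemma 5. In the resulting channel choose a trajectory $\gamma$ from the entrance to the exit. There are $2g-2$ saddles, so Lemma 6 gives $g-1$ disjoint transversal pairs in $M\setminus(C\cup\gamma)$.

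The ends of $\gamma$ are distinct points of $C$, since there are no periodic trajectories. An arc of $C$ closes $\gamma$ to an almost transversal curve. For small $\varepsilon>0$, the circle $a_g=\varphi_\varepsilon(C)$ meets this curve in just one point, interior to $\gamma$. Lemma 1 turns the curve into a partner $b_g$ of $a_g$. The pair $(a_g,b_g)$ can be taken arbitrarily close to $C\cup\gamma$, so it misses the other $g-1$ pairs. ∎

A $C^1$-small perturbation makes all $2g$ curves $C^\infty$ and preserves their transversality and their intersections.

**Example: Reading off the pairs for $g=3$.** List the feet of the saddles in positive order along $C$, starting from $\gamma$. This gives a word in which each saddle occurs twice. In Lemma 6, $q$ can be any saddle whose letters alternate with those of $p$. Passing both changes the word by the rule
$$U_1\,p\,U_2\,q\,U_3\,p\,U_4\,q\,U_5\ \longrightarrow\ U_1U_4U_3U_2U_5,$$
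familiar from the classification of surfaces. For instance, $pqrspqrs\to rsrs\to\varnothing$. The three pairs then come from $(p,q)$, $(r,s)$ and $(C,\gamma)$.

**Conclusion.** Let $\omega$ be a holomorphic 1-form with simple zeros on a compact Riemann surface, and suppose that the foliation $\operatorname{Re}\omega=0$ has no saddle connections and no closed leaves. Its Hamiltonian field belongs to the class $G$, so the foliation has a Transversal Canonical Basis in every genus. The proof used neither an invariant measure nor density of trajectories, and it applies equally to all other fields of the class $G$.

## References

[C] E. Calabi, *An intrinsic characterization of harmonic one-forms*, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 101–117.

[D] C. Danthony, *Feuilletages orientés des surfaces : le problème de la section globale*, Ann. Inst. Fourier 38 (1988), no. 2, 201–227.

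[L] G. Levitt, *Pantalons et feuilletages des surfaces*, Topology 21 (1982), 9–33.

[M] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton Univ. Press, 1965.

[N1] S. P. Novikov, *Topology of foliations given by the real part of holomorphic 1-forms*, arXiv:math/0501338.

[N2] S. P. Novikov, *Topology of the generic Hamiltonian foliations on the Riemann surface*, arXiv:math/0505342.

[PM] J. Palis and W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.

[S] S. Schwartzman, *Asymptotic cycles*, Ann. of Math. 66 (1957), 270–284.
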